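\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tef}{transcendental entire function}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Weak regularity and fast escaping points]{Weak regularity and fast escaping points: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a {\tef}. Rippon and Stallard proved that the quite fast escaping set $Q(f)$ coincides with the fast escaping set $A(f)$ exactly when $f$ is weakly regular. Their proof depends on their theory of annular itineraries. We give a short proof in which that theory is replaced by a normal family argument on one fixed annulus.

We also give a short proof, under a weaker hypothesis, of their theorem that functions with small minimum modulus are log-regular, and hence that $Q(f)=A(f)$ throughout the Eremenko-Lyubich class~${\mathcal B}$. Here Jensen's formula and Harnack's inequality take the place of a theorem of Beurling.
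\end{abstract}

\maketitle

\section{Introduction}
Throughout, $f$ is a {\tef}, with iterates $f^n$, $n\ge 0$. Its {\it Fatou set} $F(f)$ is the largest open set in which the iterates are a normal family, and its {\it Julia set} is $J(f)=\C\setminus F(f)$; see~\cite{wB93} for background. We write
\[
M(r)=M(r,f)=\max_{|z|=r}|f(z)|\quad\text{and}\quad m(r)=m(r,f)=\min_{|z|=r}|f(z)|.
\]

An orbit that starts in $\{z:|z|\le R\}$ is dominated by the orbit $M^n(R)$ of $R$ under~$M$. The points that attain this rate of growth, after a finite delay, make up the {\it fast escaping set}
\[
A(f)=\bigcup_{\ell\in\N}\{z:|f^{n+\ell}(z)|\ge M^n(R),\text{ for }n\in\N\}.
\]
This set is due to Bergweiler and Hinkkanen~\cite{BH99} and is now a standard tool in transcendental dynamics; see~\cite{RS12} and the survey~\cite{BR25}. Many constructions naturally yield only a weaker lower bound, with $M(r)$ replaced by $\mu_\eps(r)=M(r)^\eps$ for some $\eps\in(0,1)$. This led Rippon and Stallard~\cite{RS14} to define
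\[
Q_\eps(f)=\bigcup_{\ell\in\N}\{z:|f^{n+\ell}(z)|\ge \mu_\eps^n(R),\text{ for }n\in\N\}
\]
and the {\it quite fast escaping set} $Q(f)=\bigcup_{0<\eps<1}Q_\eps(f)$. In these definitions $R>0$ is chosen so that $M(r)>r$, respectively $\mu_\eps(r)>r$, for $r\ge R$. The choice is immaterial, because the orbit of any such $R$ increases to $\infty$.

The purpose of this paper is to give simple proofs of the three principal results of~\cite{RS14}. The first concerns the Eremenko-Lyubich class ${\mathcal B}$ of {\tef}s whose critical and finite asymptotic values form a bounded set.

\begin{theorem}\label{classB}
If $f\in{\mathcal B}$, then $Q(f)=A(f)$.
\end{theorem}

The central result of~\cite{RS14} identifies all the functions for which this equality holds. For $0<\eps<1$, the function $f$ is called {\it $\eps$-regular} if some $r>0$ satisfies
\begin{equation}\label{eps-reg}
\mu_\eps^n(r)\ge M^n(R),\;\;\text{for }n\in\N,
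\end{equation}
with $R$ as in the definition of $A(f)$; again the choice of $R$ does not matter. It is called {\it weakly regular} if it is $\eps$-regular for every $\eps\in(0,1)$.

\begin{theorem}\label{main}
For every {\tef} $f$ and every $\eps\in(0,1)$,
\begin{itemize}
\item[(a)] $Q_\eps(f)=A(f)$ if and only if $f$ is $\eps$-regular;
\item[(b)] $Q(f)=A(f)$ if and only if $f$ is weakly regular.
\end{itemize}
\end{theorem}

The difficulty here is to produce a point of $Q_\eps(f)\setminus A(f)$ when $f$ is not $\eps$-regular. In~\cite{RS14}, which contains the only earlier proof that we know of, this point is supplied by a theorem on prescribed rates of escape \cite[Theorem~1.4]{RS15}. That theorem is proved by steering an orbit through a chain of annuli, one iterate at a time. This takes two quantitative covering theorems, and separate constructions for functions with and without multiply connected Fatou components, one of which relies on the structure theory of such components.

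Our proof rests on two observations. First, it is enough to locate the orbit at a sparse sequence of times, over which we need no upper control, because a lower bound at one time forces lower bounds at all earlier times. So we can fix an annulus, let the number of iterates tend to $\infty$, and use Montel's theorem in place of quantitative estimates. Second, the annulus $\{z:r<|z|\le M(r)\}$ meets $J(f)$ for all large~$r$, whatever the Fatou set looks like. So there are no cases to distinguish.

The closest earlier argument is due to Sixsmith, who used the hyperbolic metric to show that a suitable iterate maps a given annulus over one of two others \cite[Corollary~2.2]{dS15}, extending \cite[Corollary~2.3]{RS15}. By linking such coverings he constructed points of $A(f)$ that do not escape maximally fast. His annuli have fixed modulus, and functions with multiply connected Fatou components are treated in~\cite{dS15} by a different method.

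The third result gives a sufficient condition for regularity, from which Theorem~\ref{classB} follows. Put $\phi(t)=\log M(e^t)$, and let $\phi'$ denote the right derivative of this convex function. Then $f$ is called {\it log-regular} if there exists $c>0$ such that $t\phi'(t)/\phi(t)\ge 1+c$ for large $t$, a condition that originates in~\cite{AH98}.

\begin{theorem}\label{minmod-thm}
Suppose that the {\tef} $f$ satisfies
\begin{equation}\label{minmod}
m(r)\le M(r)^{1-80/(\log r)^2},\;\;\text{for large }r.
\end{equation}
Then $f$ is both log-regular and weakly regular, and $Q(f)=A(f)$.
\end{theorem}

In \cite[Theorems~1.3 and~5.1]{RS14} the exponent in the hypothesis is $1-K/\log r$, where $K=4\log 4$. That hypothesis, with any $K>0$, implies~\eqref{minmod}. The proof in~\cite{RS14} applies an estimate of Beurling on many short intervals and multiplies the results. We instead average $\log(M/m)$ over one long interval.

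The paper is organised in the following way. Section~\ref{basics} lists the classical facts that we assume and derives two consequences of them. Theorem~\ref{main} is proved in Section~\ref{mainproof}, and Theorems~\ref{minmod-thm} and~\ref{classB} in Section~\ref{logreg}.

\section{Basic properties of $M(r)$ and $J(f)$}\label{basics}
Let $D(r)=\{z:|z|<r\}$. We need two classical theorems about analytic functions that omit the values $0$ and $1$; see \cite[Chapter~XII]{jC78}. By Montel's theorem, such functions on a given domain form a normal family, with the constant $\infty$ allowed as a limit. By Schottky's theorem, there is an absolute constant $C$ such that any such function $g$ on $D(2)$ with $|g(0)|\le 3$ satisfies $M(3/2,g)\le C$.

From iteration theory we use only that $J(f)$ is unbounded and completely invariant; see~\cite{wB93}. Finally, $\phi$ is convex and $\phi(t)/t\to\infty$ as $t\to\infty$, so $\phi'(t)\to\infty$ and
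\begin{equation}\label{growth}
\frac{M(r)}{r}\to\infty\quad\text{and}\quad\frac{M(3r/2)}{M(r)}\to\infty\;\;\text{as }r\to\infty.
\end{equation}

Part~(a) of the next lemma is known (see \cite[Lemma~2.6]{RS12}), and the argument for it goes back to Bohr and P\'olya; see~\cite{gP26}.

\begin{lemma}\label{basic}
There exists $R>1$ such that, for all $r\ge R$, we have $M(r)\ge 2r$ and
\begin{itemize}
\item[(a)] $M(2r,f^k)\ge M^k(r)$, for $k\in\N$;
\item[(b)] $J(f)$ meets $\{z:r<|z|\le M(r)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{growth}, we can take $R>1$ so large that $D(R)$ meets $J(f)$ and that $M(r)\ge 2r$ and $M(3r/2)>(5C+2)M(r)$, for $r\ge R$. Let $r\ge R$.

Suppose that, in $D(2r)$, the function $f$ omits values $u$ and $v$ with $|u|=2M(r)$ and $|v|=3M(r)$. Then Schottky's theorem applies to $g(z)=(f(rz)-u)/(v-u)$ and gives $M(3r/2)\le(5C+2)M(r)$, which is false. So $f(D(2r))$ contains a circle about $0$ of radius at least $2M(r)$. By the maximum principle,
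\[
M(2r,f^{k+1})\ge M(2M(r),f^k),\;\;\text{for }r\ge R,\;k\ge 0,
\]
and part~(a) follows by induction on $k$.

If part~(b) fails, then $f$ maps $J(f)\cap\overline{D(r)}$ into itself. Since $F(f)$ is also invariant, the iterates omit in $D(r)$ every point of the infinite set $J(f)\setminus\overline{D(r)}$. Montel's theorem then gives $D(r)\subset F(f)$, contrary to the choice of $R$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}
Fix any $R$ for which Lemma~\ref{basic} holds, and put
\[
R_n=M^n(R)\quad\text{and}\quad B_n=\{z:R_n\le|z|\le R_{n+2}\},\;\;\text{for }n\ge 0.
\]
We deduce Theorem~\ref{main} from the following result, which says that an orbit can fall arbitrarily far behind $(R_n)$, and do so as slowly as we please. It is less precise than the results of~\cite{RS15}, but it is all that is required.

\begin{theorem}\label{lag}
Let $(a_n)$ be a positive sequence such that, for each $\ell\in\N$,
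\begin{equation}\label{behind}
a_n\le R_{n-\ell},\;\;\text{for large }n.
\end{equation}
Then there exists $\zeta\in J(f)\setminus A(f)$ such that $|f^n(\zeta)|\ge a_n$, for large $n$.
\end{theorem}

The key step is a covering lemma.

\begin{lemma}\label{cover}
For each $n\ge 0$, there are infinitely many $k\ge 6$ such that
\[
f^k(B_n)\supset B_{n+k-6}\quad\text{or}\quad f^k(B_n)\supset B_{n+k-3}.
\]
\end{lemma}

\begin{proof}
If not, then for every large $k$ there are points $u_k\in B_{n+k-6}$ and $v_k\in B_{n+k-3}$ that do not lie in $f^k(B_n)$. They satisfy
\[
2|u_k|\le R_{n+k-3}\le|v_k|\le R_{n+k-1}.
\]
The functions
\[
g_k=\frac{f^k-u_k}{v_k-u_k}
\]
omit $0$ and $1$ in the interior $U$ of $B_n$, so they form a normal family there. The circle $\{z:|z|=2R_n\}$ lies in $U$ and, by Lemma~\ref{basic} part~(a) and~\eqref{growth},
\[
M(2R_n,g_k)\ge\frac{R_{n+k}}{2R_{n+k-1}}-1\to\infty\;\;\text{as }k\to\infty.
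\]
Thus $\infty$ is the only possible limit function, and so $g_k\to\infty$ locally uniformly in~$U$. Since $|f^k|\ge\frac12|v_k|(|g_k|-1)$, the same is true of $f^k$. Hence $U\subset F(f)$, which contradicts Lemma~\ref{basic} part~(b) with $r=R_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lag}]
Starting from $n_0=p_0=0$ and applying Lemma~\ref{cover} repeatedly, we obtain times $n_0<n_1<\cdots$ and indices $p_j\ge 0$ such that
\begin{equation}\label{chain}
f^{n_{j+1}-n_j}(B_{p_j})\supset B_{p_{j+1}}\quad\text{and}\quad n_j-6j\le p_j\le n_j-3j,\;\;\text{for }j\ge 0.
\end{equation}
At each step the new time can be taken as large as we wish. So, by~\eqref{behind}, we can arrange that, for each $j\ge 1$, we have $n_j\ge 6(j+1)$ and
\begin{equation}\label{wait}
a_n\le R_{n-6(j+1)},\;\;\text{for }n\ge n_j.
\end{equation}

Each $B_{p_j}$ contains a point of $J(f)$, by Lemma~\ref{basic} part~(b). Pulling this point back by means of~\eqref{chain}, we see that the nested compact sets
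\[
\{z\in J(f):f^{n_i}(z)\in B_{p_i},\text{ for }0\le i\le j\},\;\;j\ge 0,
\]
are non-empty. Let $\zeta$ belong to all of them. Then
\begin{equation}\label{located}
R_{n_j-6j}\le|f^{n_j}(\zeta)|\le R_{n_j-3j+2},\;\;\text{for }j\ge 0.
\end{equation}

For any $\ell\in\N$, the upper bound in~\eqref{located} is less than $R_{n_j-\ell}$ when $j$ is large, so $\zeta\notin A(f)$. Now let $n_j\le n<n_{j+1}$, where $j\ge 1$. If $|f^n(\zeta)|<a_n$, then~\eqref{wait} and the maximum principle give
\[
|f^{n_{j+1}}(\zeta)|<M^{n_{j+1}-n}(R_{n-6(j+1)})=R_{n_{j+1}-6(j+1)},
\]
contrary to the lower bound in~\eqref{located}. Hence $|f^n(\zeta)|\ge a_n$, for $n\ge n_1$.
\end{proof}

What remains is a comparison of the definitions, as in~\cite{RS14}.

\begin{proof}[Proof of Theorem~\ref{main}]
We may suppose that $R$ is so large that $r<\mu_\eps(r)\le M(r)$, for $r\ge R$. Then $a_n=\mu_\eps^n(R)$ increases to $\infty$ and $a_n\le R_n$, so $A(f)\subset Q_\eps(f)$.

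If~\eqref{eps-reg} holds for some $r$, choose $p$ with $a_p\ge r$. Then $a_{n+p}\ge R_n$, for $n\in\N$, and hence $Q_\eps(f)\subset A(f)$.

If $f$ is not $\eps$-regular and $\ell\in\N$, then~\eqref{eps-reg} fails for $r=a_\ell$, so $a_{n+\ell}<R_n$ for some~$n$. This inequality persists for all greater $n$, because $\mu_\eps\le M$ on $[R,\infty)$. Thus~\eqref{behind} holds, and Theorem~\ref{lag} gives $\zeta\notin A(f)$ and $N\in\N$ such that
\[
|f^{n+N}(\zeta)|\ge a_{n+N}\ge\mu_\eps^n(R),\;\;\text{for }n\in\N.
\]
So $\zeta\in Q_\eps(f)\setminus A(f)$, and part~(a) is proved.

Since every $Q_\eps(f)$ contains $A(f)$, their union equals $A(f)$ if and only if each of them does. This gives part~(b).
\end{proof}

\section{A sufficient condition for log-regularity}\label{logreg}
Theorem~\ref{minmod-thm} comes from a single inequality, valid for every {\tef}. The technique, which is to integrate the contribution of each zero separately, is classical in the study of functions of slow growth; see Barry~\cite{pB62} and also~\cite{pF81}.

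\begin{lemma}\label{average}
For large $r$,
\[
\int_r^{r^2}\log\frac{M(s)}{m(s)}\,\frac{ds}{s}\le\frac{5\log M(r^4)}{\log r}.
\]
\end{lemma}

\begin{proof}
For an entire function $g\not\equiv 0$, put $\omega(s,g)=\log(M(s,g)/m(s,g))\in[0,\infty]$, and note that $\omega(s,g_1g_2)\le\omega(s,g_1)+\omega(s,g_2)$. Write $f(z)=bz^ph(z)$, where $h$ is entire and $h(0)=1$. Then $\omega(s,f)=\omega(s,h)$.

Let $r\ge 2$ and $L=\log M(r^4,h)$, so that $L\le\log M(r^4)-\log|b|$. Factorise
\[
h(z)=g(z)\prod_{j=1}^N\left(1-\frac{z}{z_j}\right),
\]
where $z_1,\ldots,z_N$ are the zeros of $h$ in $D(r^3)$, listed with multiplicity. Jensen's formula in $D(r^4)$ gives $N\log r\le L$, and each linear factor satisfies
\[
\int_0^\infty\omega(s,1-z/z_j)\,\frac{ds}{s}=\int_0^\infty\log\left|\frac{1+x}{1-x}\right|\frac{dx}{x}=\frac{\pi^2}{2}.
\]

When $|z|=r^4$ the linear factors have modulus at least $1$, so $|g|\le e^L$ in $D(r^4)$. Thus $L-\log|g|$ is a non-negative harmonic function in $D(r^3)$, with value $L$ at~$0$. By Harnack's inequality,
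\[
\omega(s,g)\le\left(\frac{r+1}{r-1}-\frac{r-1}{r+1}\right)L=\frac{4rL}{r^2-1},\;\;\text{for }s\le r^2.
\]
Adding these contributions, we obtain
\[
\int_r^{r^2}\omega(s,f)\,\frac{ds}{s}\le\left(\frac{\pi^2}{2}+\frac{4r(\log r)^2}{r^2-1}\right)\frac{L}{\log r},
\]
and the lemma follows because $\pi^2/2<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minmod-thm}]
By~\eqref{minmod}, for large $r$ the integral in Lemma~\ref{average} is at least
\[
80\log M(r)\int_r^{r^2}\frac{ds}{s(\log s)^2}=\frac{40\log M(r)}{\log r}.
\]
Hence there exists $R>1$ such that $M(r)>r$ and
\begin{equation}\label{eight}
\log M(r^4)\ge 8\log M(r),\;\;\text{for }r\ge R.
\end{equation}

Both regularity properties now follow as in \cite[Section~4]{RS14}. By convexity and~\eqref{eight},
\[
\tfrac34t\phi'(t)\ge\phi(t)-\phi(t/4)\ge\tfrac78\phi(t),\;\;\text{for large }t,
\]
so $f$ is log-regular, with $c=1/6$. Next, given $\eps\in(0,1)$, choose $j\in\N$ with $2^j\eps\ge 1$ and put $k=4^j$. Using~\eqref{eight} $j$ times gives $\mu_\eps(r^k)\ge M(r)^k$, for $r\ge R$. On iterating this inequality we find that
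\[
\mu_\eps^n(R^k)\ge(M^n(R))^k\ge M^n(R),\;\;\text{for }n\in\N.
\]
So $f$ is weakly regular, and $Q(f)=A(f)$ by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classB}]
Every $f\in{\mathcal B}$ is bounded on some curve that tends to~$\infty$ \cite[page~993]{EL92}. So $m(r)$ is bounded, whereas the right-hand side of~\eqref{minmod} tends to~$\infty$, and Theorem~\ref{minmod-thm} applies.
\end{proof}

\end{document}
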